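# The minimal non-circle graphs, up to finitely many graphs and their subdivisions

Claude

*Autonomous unpublished manuscript*

## Abstract

A *circle graph* records which chords cross in a finite family of chords of a circle. The obstructions to this class are known up to local complementation, but its minimal forbidden induced subgraphs have been described only within special classes, such as split graphs. Here we treat arbitrary graphs. We define four explicit families: wheels, twisted wheels, twisted cycles and odd double fans. We prove that, apart from subdivisions of finitely many graphs, these are exactly the minimal non-circle graphs. The finite set of exceptions is bounded effectively, but we do not list it. As a consequence, there are $(3/32+o(1))2^n$ minimal non-circle graphs on $n$ vertices.

**Keywords:** circle graphs, forbidden induced subgraphs, isotropic systems, signed graphs.

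## 1. Introduction

Circle graphs were introduced by Even and Itai [14]. A graph is *minimally non-circle* if it is not a circle graph but all its proper induced subgraphs are. Finding these graphs is one of the main open structural problems on the class [13]. Pardal's thesis [24] gives forbidden induced subgraphs within split graphs, as a first step in this direction.

We determine the minimally non-circle graphs with no restriction on the ambient class, up to finitely many graphs and their subdivisions. The proof has three steps. First we remove one vertex so that a prime circle graph remains, and we encode the removed vertex by signs on the edges of a 4-regular graph. Next we show that this 4-regular graph contains a long, thin part. Finally we show that minimality turns a suitable such encoding into a closed braid with three or four strands, from which the original graph can be read off.

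In Section 2 we state the theorem and carry out the first step. Section 3 develops the tools on signed 4-regular graphs, and Section 4 proves the characterization. The Appendix shows that the graphs in our families are minimally non-circle.

### 1.1 Known characterizations of circle graphs

Naji [23] characterized circle graphs by a system of linear equations. The basic obstruction theorem is the following, where $BW_3$ is a 6-cycle together with a vertex adjacent to three alternate vertices.

**Theorem 1.1** ([9]). *A graph is a circle graph if and only if no locally equivalent graph contains an induced $W_5$, $W_7$ or $BW_3$.*

Geelen and Oum [17] proved an analogue for pivoting. Neither result describes the minimal forbidden induced subgraphs. Characterizations by forbidden induced subgraphs are known within linear domino graphs, $P_4$-tidy graphs and tree-cographs [3], and within split graphs [24, 4]. For graphs with a universal vertex the problem is that of permutation graphs, which is settled by Gallai's theorem [16].

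The closest analogues of our result are the classifications of almost-planar graphs [18] and almost-graphic matroids [20]. The encoding of one extra vertex by signs comes from the theses of Lee [21] and McCarty [22]. Lemma 2.5 is in the spirit of the chain theorems in [1, 19], and Lemma 3.1 is a version of the fact that chord diagrams with the same graph are related by mutations [10].

### 1.2 Basic definitions and notation

A sum of sets is their symmetric difference. The graph $G\oplus X$ arises from $G$ by complementing the subgraph induced by $X$. We write $G*v=G\oplus N(v)$ for local complementation, and $G/v=(G*v)-v$. If $v$ has exactly two neighbours and they are nonadjacent, then $G/v$ undoes a subdivision.

Let $\rho(U)$ be the binary rank of the adjacency matrix between $U$ and its complement. A *split* is a partition into two sets of size at least two with $\rho\le1$. Two partitions *cross* if all four intersections of their sides are nonempty. A graph is *prime* if it has at least five vertices and no split. We use these known facts.

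- **(K1)** Circle graphs are closed under local complementation and under adding pendant vertices. Local complementation preserves $\rho$. Minimally non-circle graphs are prime. A prime circle graph has a unique double occurrence word, up to rotation and reversal [6, 15].
- **(K2)** Every prime graph contains an induced house, gem, domino or cycle of length at least five [2]. These are prime circle graphs.
- **(K3)** A connected graph in which every split is crossed by another is prime, complete or a star [11].

If $u$ and $w$ are consecutive in a double occurrence word, the substitution

$$uw\ \longmapsto\ v_1\,u\,v_2v_1\,v_3v_2\cdots v_kv_{k-1}\,w\,v_k \tag{1}$$

adds to the graph an *ear* $uv_1\cdots v_kw$, that is, a path whose inner vertices are new and have degree two.

**Isotropic systems.** Let $K=\{0,\alpha,\beta,\gamma\}=\mathrm{GF}(2)^2$, with $\langle x,x'\rangle=1$ exactly when $x$ and $x'$ are distinct and nonzero. We extend this form to $K^V$ by summation. The vector $x_v$ has entry $x$ at $v$ and $0$ elsewhere.

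A *system* is a subspace $L\subseteq K^V$ with $L=L^\perp$. A *relabelling* permutes the nonzero elements of $K$ at each vertex. For $x\ne0$, the *minor* $L|^v_x$ consists of the vectors of $L$ with entry $0$ or $x$ at $v$, with that entry removed. Minors at distinct vertices commute. The vectors of $L$ supported on $U$ form a subspace $L_U$. The system $L(G)$ of a graph is spanned by the vectors
$$g_v=\beta_v+\sum_{u\in N(v)}\alpha_u .$$

A *tour graph* is a connected 4-regular multigraph $F$. A *transition* at $v$ is a partition of its four half-edges into two *pairs*. We label the three transitions at each vertex by $\alpha,\beta,\gamma$. *Splitting off* $v$ along a transition deletes $v$ and joins the two edges of each pair.

An edge set $Z$ is *Eulerian* if all its degrees are even. If $Z$ has degree two at $v$, let $\varphi(Z)(v)$ be the transition that pairs these two half-edges; otherwise let it be $0$. The map $\varphi$ is linear with kernel $\{\emptyset,E(F)\}$, and its image is a system $L(F)$. Such systems are called *graphic*. If $\Pi$ is a pair of the transition $x$ at $v$, then $\langle x_v,\varphi(Z)\rangle=|Z\cap\Pi| \bmod 2$.

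The following facts are due to Bouchet [5, 7, 8].

- **(I1)** We have $\rho(U)=|U|-\dim L(G)_U$ and $L(G-v)=L(G)|^v_\alpha$. The system $L(G*v)$ arises from $L(G)$ by a relabelling that exchanges $\alpha$ and $\gamma$ at $v$ and fixes $\alpha$ elsewhere.
- **(I2)** A system becomes some $L(G)$ under a relabelling that fixes $\alpha$ everywhere if and only if it has no nonzero vector with all entries in $\{0,\alpha\}$. The graph $G$ is unique: $g_v$ is the only vector whose entries lie in $\{0,\alpha\}$ precisely at the vertices other than $v$.
- **(I3)** A graph $G$ is circle if and only if $L(G)=L(F)$ for a tour graph $F$. In that case the transitions $\alpha$ form an Euler tour of $F$ that spells a word for $G$, and $g_v$ is the image of either part of the tour from $v$ to $v$. Minors of graphic systems are graphic.

By (K1) and (I3), a prime circle graph has a unique labelled tour graph. Facts (I1) and (I2) also give:

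- **(I4)** If $L(G)$ and $L(G')$ differ by a relabelling that fixes $\alpha$ at every vertex other than $y$, then $G'=G$ or $G'=G*y$.

Finally, $\delta(U)$ is the set of edges with exactly one end in $U$. This cut is *nontrivial* if both sides have at least two vertices. All cuts of a tour graph have even size.

## 2. Preliminaries

For a chordless cycle $C$ and $X\subseteq V(C)$, let $W(C,X)$ consist of $C$ and a *hub* with neighbourhood $X$. We call the vertices of $X$ the *spokes*.

A *double fan* consists of a chordless path $P$, two further vertices $c,c'$, and possibly one more vertex $d$, such that:

- each end of $P$ is adjacent to exactly one of $c,c'$;
- each inner vertex of $P$ is adjacent to both of $c,c'$ (it is then a *spoke*) or to neither;
- if $d$ is present, its neighbours are exactly $c$ and $c'$.

The vertices $c,c'$ may or may not be adjacent. Their degrees have the same parity, and the double fan is called *odd* or *even* accordingly.

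**Definition 2.1.** The family $\mathcal W$ consists of the following graphs with at least five spokes:

1. the *wheels* $W(C,X)$;
2. the *twisted wheels* $W(C,X)\oplus X$ with $|X|$ odd;
3. the *twisted cycles* $C\oplus X$ with $|X|$ even;
4. the odd double fans.

Apart from their smallest members, all the infinite families of [24] are twisted wheels or twisted cycles. The odd suns with center, and $M_{II}(k)$ and $M_{III}(k)$ for even $k$, are twisted wheels. The even suns, $F_1(k)$ and $F_2(k)$ are twisted cycles.

A *stretching* of a graph is obtained by subdividing, zero or more times, an edge whose two ends have degree two. Our main result is the following.

**Theorem 2.2.** *There is a finite family $\mathcal F$ such that the minimally non-circle graphs are exactly the graphs in $\mathcal W$ and the stretchings of the graphs in $\mathcal F$. In particular, a graph is circle if and only if it contains no induced member of $\mathcal W$ and no induced subdivision of a member of $\mathcal F$.*

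The second sentence follows from the first, because a subdivision of a non-circle graph is non-circle.

Since $(G/v)-z=(G-z)/v$, if $G$ is minimally non-circle then $G/v$ is either circle or minimally non-circle.

**Lemma 2.3.** *Let $G'$ arise from $G$ by subdividing an edge $vv'$ whose ends have degree two. Then $G'$ is circle if and only if $G$ is. The same holds for being minimally non-circle.*

*Proof.* We have $G=G'/v''$, where $v''$ is the new vertex. Conversely, let $G$ be circle and take a word for the component containing $vv'$. The occurrences of $v$ and $v'$ determine four arcs. The remaining neighbours of $v$ and $v'$ meet at most three of these arcs, and every other chord has both ends in one arc. By connectedness the fourth arc is empty. So $v$ and $v'$ are consecutive, and replacing $vv'$ by $v''v'vv''$ represents $G'$.

For minimality, use the remark above in one direction. In the other, each $G'-z$ arises from a proper induced subgraph of $G$ by such a subdivision or by adding a pendant vertex. ∎

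A minimally non-circle graph $G$ is *reduced* if $G/v$ is circle whenever $v$ and one of its neighbours both have degree two. By Lemma 2.3, a reduced graph has no path on three vertices of degree two.

**Lemma 2.4.** *A tour graph $F$ is 4-edge-connected if and only if $\rho(U)\ge1$ in $L(F)$ for all nonempty proper sets $U$. In that case every 4-cut has rank one, and every partition of rank one is a 4-cut or is crossed by a 4-cut.*

*Proof.* Let $F[U]$ and $F-U$ have $p$ and $q$ components, and put $d=|\delta(U)|$. Let $r$ be the binary rank of the $p\times q$ matrix that counts the edges between these components.

An Eulerian set with degree $0$ or $4$ outside $U$ is given by a set of components of $F-U$ in the kernel of this matrix, together with a completion inside $U$. The cycle space of $F[U]$ has dimension $|U|-d/2+p$. Accounting for the kernel of $\varphi$, we obtain
$$\rho(U)=d/2-p-q+r+1 .$$

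A 2-cut has $p=q=1$ and rank zero. If $F$ is 4-edge-connected, then $d\ge4p$ and $d\ge4q$. So $\rho(U)\ge1$, with equality exactly when $r=0$ and $d=4p=4q$. If equality holds with $p\ge2$, then two adjacent components are joined by exactly two edges. Their union defines a 4-cut crossing the given partition. ∎

In particular, the tour graph of a prime circle graph is simple, and its nontrivial cuts have at least six edges.

**Lemma 2.5.** *Every reduced graph $G$ has a vertex $h$ such that $G-h$ or $G/h$ is a prime circle graph.*

*Proof.* Suppose that no $G-h$ is prime. By (K2) we can choose a largest prime proper induced subgraph $H$.

For $v\notin V(H)$ the graph $H+v$ is not prime. So $v$ has no neighbour in $H$, or it is *attached* to a vertex $u$ of $H$ as a pendant vertex or as a twin. In the latter situation $\sum_{r\in N_H(v)}\alpha_r$ is congruent to some $x_u$ modulo $L(H)$, where $x=\alpha$ for a pendant vertex and $x\in\{\beta,\gamma\}$ for a twin. Nonzero vectors of $L(H)$ have at least three nonzero entries, so $u$ is unique.

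Consider two vertices outside $H$ that are not attached to the same vertex. We expect them to be adjacent exactly when they are twins of adjacent vertices, and we say that they *conflict* if this expectation fails. A *link* of $H$ is a chordless path $v_1\cdots v_k$ in the graph of conflicts, whose ends are attached to distinct vertices $u,w$ and whose inner vertices have no neighbour in $H$.

A link exists. Otherwise, take a vertex $u$ to which some vertex is attached. Then $u$, together with all vertices reachable by conflicts from those attached to $u$, is one side of a split of $G$.

**Claim.** *A prime graph $H$ together with a link is prime. It is locally equivalent to a graph obtained by adding an ear between $u$ and $w$ to a graph locally equivalent to $H$.*

Local complementation at a vertex of $H$ preserves the link. A false twin of $u$ becomes a true twin on complementing at a neighbour of $u$, and a true twin becomes pendant on complementing at $u$. In this way we make $v_1$ pendant. We then make $v_k$ pendant without complementing at $u$, which is possible because $w$ has at least two neighbours in $H$.

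The resulting graph is 2-connected. So each side of a split has at least two vertices with neighbours on the other side. One side $A$ has at most one vertex of $H$. Hence some $v_i\in A$ lies on a 4-cycle that alternates between the sides. This cycle must be $uv_1v_2w$, say with $v_1,w\in A$. But $w$ has a neighbour in $H$ other than $u$, and this neighbour is outside $A$ and nonadjacent to $v_1$. This contradiction proves the claim. □

Thus $G$ consists of $H$ and the link.

***Case (1)*** *$k\ge3$.* If $v_1$ is a twin, then $v_2\cdots v_k$ is a link of $H-u+v_1\cong H$, and $G-u$ is prime. So both ends are pendant. Then $G/v_2$ is prime by the claim, and it is circle because $G$ is reduced.

***Case (2)*** *$k=2$ and both vertices are pendant.* The graph $G/v_1$ is circle, and it consists of $H$ and a vertex with neighbourhood $\{u,w\}$. If it is not prime, then $H$ has a vertex $r$ with this neighbourhood. In that case $(G-r)/v_1\cong(G-r)/v_2\cong H$. So a split of $G-r$ has a side of size two that contains $v_1$, and likewise $v_2$. Since $\rho(\{v_1,v_2\})=2$, the graph $G-r$ is prime, a contradiction.

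***Case (3)*** *$k=2$ and $v_1$ is a twin.* The graph $H_1=H-u+v_1$ is another valid choice for $H$, with link $uv_2$. If $v_2$ is pendant to $H$, then it has two neighbours in $H_1$ and is a twin there. So we may assume that both $v_1$ and $v_2$ are twins. They correspond to $x_u$ and $x'_w$ with $x,x'\ne\alpha$.

Under $H_1\cong H$, the neighbourhood of $v_2$ corresponds to $x'_w+\alpha_u$. As $G-u$ is not prime, $L(H)$ has a vector $\ell$ with entries $\alpha$ at $u$ and $x'$ at $w$, and exactly one more nonzero entry, at a vertex $r$. Symmetrically, it has a vector $\ell'$ with entries $x$ at $u$ and $\alpha$ at $w$, and one more at $r'$. We have $r\ne r'$, since otherwise $\rho(\{u,w,r\})\le1$ in $H$.

In the tour graph of $H$, write $\ell=\varphi(Z)$ and $\ell'=\varphi(Z')$. Taking complements if necessary, assume that $Z$ avoids $r'$ and $Z'$ avoids $r$. Then $Z\cap Z'$ has degree one at $u$ and $w$, and degree $0$ or $4$ elsewhere. By 4-edge-connectivity it is a single edge $uw$. So $u$ and $w$ are consecutive in every Euler tour. By the claim and (1), $G$ is circle, a contradiction. ∎

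## 3. Signed tour graphs

### 3.1 Signatures

Two edge sets are *equivalent*, written $\sim$, if their sum is a cut. A *signature* is an edge set $\Sigma$ of even size. A cycle is *odd* if it meets $\Sigma$ in an odd number of edges, and a subgraph is *balanced* if it has no odd cycle. On a balanced subgraph, $\Sigma$ agrees with a cut.

A signature defines the linear functional $\varphi(Z)\mapsto|Z\cap\Sigma|$ on $L(F)$. Every functional arises in this way, from a signature that is unique up to equivalence. We say that $(F,\Sigma)$ *represents $L$ at $(h,a)$* if
$$\{\ell\in L:\ \ell(h)\in\{0,a\}\}=\{\varphi(Z)+|Z\cap\Sigma|\,a_h:\ Z\text{ Eulerian}\}. \tag{2}$$

We use the following elementary fact.

- **(S0)** Let $M\subseteq M^\perp$ have dimension $|V|-1$, and let $x_v\in M^\perp\setminus M$. Exactly three systems contain $M$. One contains $x_v$, and the other two differ by a relabelling at $v$ that fixes $x$.

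Indeed, these systems correspond to the three lines of $M^\perp/M$. Representations have the following properties.

- **(S1)** If $L|^h_a=L(F)$ and $a_h\notin L$, then some $(F,\Sigma)$ represents $L$, because the entry at $h$ defines a functional on $L(F)$. Conversely, by (S0), every signed tour graph represents a system, which is unique up to a relabelling at $h$ and does not contain $a_h$.
- **(S2)** To *insert $h$ on the edges $f,g$* is to subdivide both and identify the two new vertices. The system of the resulting tour graph is represented by $(F,\{f\}+\{g\})$ at the transition that restores $f$ and $g$. Conversely, a graphic system not containing $a_h$ has such a representation, obtained by splitting off $h$.
- **(S3)** Splitting off $z$ along $t$ preserves (2), with $L$ replaced by $L|^z_t$. Here signs are added along merged edges, and even vertexless circles are discarded.
- **(S4)** Suppose that $\Sigma\sim\sum_j\Pi_j$, where $\Pi_j$ is a pair of a transition $x_j$ at $v_j$. Then $\sum_j(x_j)_{v_j}+s_h\in L$ for some $s\notin\{0,a\}$. Indeed, for either choice of $s$ this vector is orthogonal to the space (2), whose orthogonal complement is $L+\langle a_h\rangle$.

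**Lemma 3.1.** *Let $F,F'$ be 4-edge-connected tour graphs on $n\ge3$ vertices with $L(F)=L(F')$. Let $f',g'$ be edges of $F'$ incident with $p,q$, respectively. Then the functional of $\{f'\}+\{g'\}$ is given in $F$ by a signature $\{f\}+\{g\}+\sum_iQ_i$. Here $f,g$ are incident with $p,q$, respectively, and each $Q_i$ is an even subset of a nontrivial 4-cut.*

*Proof.* We use induction on $n$, and write $L=L(F)$. If $p=q$, the functional is $\langle\cdot,x_p\rangle$ for some $x\in K$, and the statement holds. If $L$ is prime, then $F=F'$.

Suppose that $L$ has a split $(U,U')$ crossed by no other. By Lemma 2.4 it is a 4-cut in both graphs, and both sides are connected. Let $F_U$ arise from $F$ by contracting $U'$ to a vertex $m$. The Eulerian sets of $F_U$ are the restrictions of those of $F$. Taking the entry at $m$ gives a map from $L$ onto $K$ with kernel $L_U\oplus L_{U'}$. So $L(F_U)$ and the map $L\to L(F_U)$ depend only on $L$, up to the labelling at $m$. We may therefore assume $L(F_U)=L(F'_U)$, and similarly for $U'$.

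If $p$ and $q$ lie on the same side, apply induction to that side. Otherwise choose an edge $e'$ of the cut in $F'$. Apply induction to $\{f'\}+\{e'\}$ with vertices $p,m$ on one side, and to $\{e'\}+\{g'\}$ with vertices $m,q$ on the other. Add the two results. The two edges incident with $m$ contribute an even subset of $\delta(U)$.

By (K3), in the remaining case $L$ is the system of a complete graph, up to relabelling. Then $F$ comes from the word $12\cdots n12\cdots n$, so it is a cycle with all edges doubled. We show that every signature is equivalent to one of the required form.

Let $n\ge4$. Two edges that are parallel or vertex-disjoint lie in a common nontrivial 4-cut. Such pairs connect all the edges if $n\ge5$. If $n=4$ they connect the edges into two groups, each of which meets every vertex. In both cases the statement follows.

Let $n=3$. A signature is determined up to equivalence by its parities on the three 2-cycles and on one triangle. If two 2-cycles are odd, take $f$ from one and $g$ from the other, respecting the incidences. If none is odd, take both from the 2-cycle $pq$. The two choices for $f$ give both parities on the triangle. ∎

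**Lemma 3.2.** *Let $F$ be 4-edge-connected with at least three vertices, and let $(F,\Sigma)$ represent a graphic system. Then $\Sigma\sim\{f\}+\{g\}+\sum_iQ_i$, where each $Q_i$ is an even subset of a 4-cut whose two sides are unbalanced.*

*Proof.* If no nontrivial 4-cut has a balanced side, apply (S2) and Lemmas 2.4 and 3.1.

Otherwise let $U$ be a balanced side of such a cut. We may assume that $\Sigma$ has no edge inside $U$. Take four edge-disjoint paths from a vertex $u\in U$ to the other side, and split off the other vertices of $U$ so as to keep these paths. By (S3), the graph obtained by contracting $U$ represents a graphic minor. Apply induction to it. Its cuts lift to $F$, and so do its odd cycles, because $F[U]$ is connected and has no edge of $\Sigma$. ∎

### 3.2 Braids and strips

In this subsection every vertex has a fixed transition, which we label $\alpha$. Let $(U,U')$ be a partition of $V(F)-z$, and compare the cut it defines after splitting off $z$ with the cuts of $F$.

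**Remark 3.3.** If one pair at $z$ goes to $U$ and the other goes to $U'$, then putting $z$ back on either side adds two edges to the cut. In every other case $z$ can be put back without enlarging the cut.

A *passage of width $k$* is a vertex set $Y$ with a partition of $\delta(Y)$ into $k$ *in-edges* and $k$ *out-edges*. Its complement is a passage with the roles reversed. The passage is *linked* if there are $k$ edge-disjoint trails through $Y$ from the in-edges to the out-edges. A vertex $z\in Y$ is *essential* if the passage is no longer linked after $z$ is split off along $\alpha$.

A passage is a *braid* if its vertices can be ordered as $z_1,\dots,z_n$ with the following property. One pair at $z_i$, its *in-pair*, consists of in-edges or edges to earlier vertices. The other, its *out-pair*, consists of out-edges or edges to later vertices. Starting with the in-edges and successively replacing each in-pair by the out-pair, we obtain equivalent sets of $k$ edges, called *sections*. A *closed braid* is a tour graph with a cyclic sequence of vertices and sections of this kind. If a passage and its complement are braids, then $F$ is a closed braid.

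**Lemma 3.4.** *A linked passage in which every vertex is essential is a braid.*

*Proof.* Attach the in-edges to a source and the out-edges to a sink. Cuts between them have size at least $k$, and congruent to $k$ modulo two. By Menger's theorem and Remark 3.3, for each $z$ there is a set $U$ such that $U$ and $U+z$ are source sides of minimum cuts, with one pair of $z$ going to $U$.

These source sides are closed under union and intersection. So a maximal chain of them adds one vertex at a time. Every minimum cut is crossed forwards by the $k$ trails. Hence the pair going to $U$ goes to earlier vertices in the order of the chain, and the other pair goes to later ones. ∎

The *overlap* of $z_i$ and $z_{i+1}$ is the number of edges common to the out-pair of $z_i$ and the in-pair of $z_{i+1}$. Suppose that $z_i$ has overlap one with both $z_{i-1}$ and $z_{i+1}$. We call $z_i$ *triangular* if the remaining edge of the out-pair of $z_{i-1}$ lies in the in-pair of $z_{i+1}$. This always happens when $k=3$.

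**Lemma 3.5.** *Let $(F,\Sigma)$ represent $L$ at $(y,x)$. Consider a braid of width $k\in\{3,4\}$ on at least five vertices, possibly closed. If $k=4$, assume that its sections are equivalent to $\Sigma$. There is $s\ne0$, with $s=x$ for $k=3$ and $s\ne x$ for $k=4$, such that the following hold.*

1. *If both overlaps at $z_i$ equal one, then $L$ contains a vector*
$$u_i=\alpha_{z_{i-1}}+b_{z_i}+\alpha_{z_{i+1}}+\varepsilon_is_y,\qquad b\in\{\beta,\gamma\}.$$
*For $k=3$, we have $\varepsilon_i=1$ exactly when the triangle is odd. For $k=4$, we have $\varepsilon_i=1$ exactly when $z_i$ is not triangular.*
2. *Let $k=4$. If $z_i,z_{i+1}$ have overlap two, then $\alpha_{z_i}+\alpha_{z_{i+1}}\in L$. If they have overlap zero, then $\alpha_{z_i}+\alpha_{z_{i+1}}+s_y\in L$.*
3. *If the braid is closed, all overlaps equal one and $s_y\notin L$, then $L$ is the system of $W(z_1\cdots z_n,\{z_i:\varepsilon_i=1\})$ with hub $y$. The relabelling fixes $\alpha$ on the cycle and turns $s$ into $\alpha$ at $y$.*

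*Proof.* For a triangular vertex, or for overlap two, apply (2) to the triangle or the 2-cycle. When $k=4$ this cycle meets a section in two edges, so it is even.

Suppose that $z_i$ is not triangular. Let $e$ be the edge of its in-pair that does not come from $z_{i-1}$. The section before $z_i$ is the sum of the out-pair of $z_{i-1}$, the pair $\{e,z_iz_{i+1}\}$, and the in-pair of $z_{i+1}$. Similarly, for overlap zero the section between the two vertices is the sum of an out-pair and an in-pair. In both cases (S4) gives the required vector.

These vectors are pairwise orthogonal on the coordinates other than $y$. Hence their nonzero entries at $y$ all agree. For the last statement, the $u_i$ become the vectors $g_{z_i}$ of the wheel after relabelling, and (S0) applies. ∎

A *strip* of width $k$ and length $m$ is a sequence of disjoint connected vertex sets $B_1,\dots,B_m$, its *segments*, with two properties:

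- there are disjoint $k$-sets of edges $E_0,\dots,E_m$, its *sections*, with $\delta(B_i)=E_{i-1}\cup E_i$;
- the union of the segments is a linked passage from $E_0$ to $E_m$.

For $l<r$, put $Y(l,r)=B_{l+1}\cup\dots\cup B_{r-1}$. Let $S(l,r)$ consist of $E_l$ and all edges with an end in $Y(l,r)$.

**Remark 3.6.** Suppose that each of $B_l,B_r$ lies on one side of a cut $\delta(U)$, and put $D=\delta(U)\cap S(l,r)$. If they lie on the same side, then $D$ is itself a cut. If they lie on opposite sides, then $D\sim E_l$ and $D$ meets each of the $k$ trails. In that case $|D|\ge k$ and $|D|\equiv k\pmod 2$.

**Lemma 3.7.** *Let $R_1,R_2$ be consecutive substrips of a strip. Suppose that the complement of each is a linked passage with all vertices essential. Then $F$ is a closed braid.*

*Proof.* The trails through the complement of $R_2$ end by traversing $R_1$, and they can be rerouted there. So each vertex of $R_1$ is essential for $R_1$. Apply Lemma 3.4 to $R_1$ and to its complement. ∎

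## 4. Characterization by forbidden subgraphs for circle graphs

Until Section 4.3, $G$ is a sufficiently large reduced graph and $L=L(G)$. By Lemma 2.5 and (S1), $L$ is represented at some $(h,a)$ by a pair $(F,\Sigma)$ in which $F$ is simple and has no nontrivial cut with fewer than six edges. By (S2), every signature equivalent to $\Sigma$ has at least four edges.

For $z\in V(F)$, let $T_z$ be a pair of the transition $\alpha$ at $z$. A *separation at $z$* is a partition $(U,U')$ of $V(F)-z$ such that:

- one pair of $\alpha$ at $z$ goes to $U$ and the other goes to $U'$;
- exactly four edges join $U$ to $U'$;
- $F[U+z]$ and $F[U'+z]$ are unbalanced.

Since $|\delta(U)|=|\delta(U')|=6$, both $F[U]$ and $F[U']$ are connected.

**Lemma 4.1.** *For every $z\in V(F)$ there are edges $f,g$ and $\varepsilon\in\{0,1\}$ such that*
$$\Sigma\sim\{f\}+\{g\}+\varepsilon T_z+\sum_iQ_i, \tag{3}$$
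*where each $Q_i$ consists of edges between the two sides of a separation at $z$.*

*Proof.* Split off $z$ along $\alpha$. The result represents the graphic system $L(G-z)$. By Remark 3.3 it is 4-edge-connected, and each of its nontrivial 4-cuts has one of the two new edges on each side. Apply Lemma 3.2 and lift the signature to $F$. The lift agrees with $\Sigma$ on the Eulerian sets that meet $T_z$ evenly. So it is equivalent to $\Sigma$ or to $\Sigma+T_z$. ∎

**Lemma 4.2.** *For every $m\ge4$, if $G$ is large enough then $F$ has a strip of length $m$ and width $k$ with $3\le k\le6$.*

*Proof.* Fix a large $M$. We first find disjoint vertex sets $A,A'$ and a graph $F_0$, obtained from $F$ by deleting edges inside $A\cup A'$, with the following property: the minimum $A$–$A'$ cuts of $F_0$ have at most six edges each, and together they contain at least $M$ edges.

If the sets $Q_i$ in (3) contain at least $M$ edges for some $z$, take $F_0=F$, and let $A,A'$ be the ends of the two pairs at $z$. Otherwise a smallest signature $\Sigma_0\sim\Sigma$ has at most $M+4$ edges. Let $V_0$ be the set of its ends, and consider the vertices outside $V_0$.

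Suppose that many of them have a separation. Each side of such a separation contains an edge of $\Sigma_0$. By the pigeonhole principle, the same two edges occur for at least $2M$ vertices. Take their ends as $A$ and $A'$, with $F_0=F$.

Suppose instead that many have no separation. For each such $z$, formula (3) gives a signature $\Sigma_0+\delta(U_z)$ of size four that contains $T_z$. For at least $2M$ of them, $U_z\cap V_0$ is the same set $A$. Put $A'=V_0\setminus A$ and $F_0=F-\Sigma_0$. Among the sets $U$ with $U\cap V_0=A$, the numbers $|\Sigma_0+\delta(U)|$ and $|\delta_{F_0}(U)|$ differ by a constant. So each of these $U_z$ defines a minimum cut of $F_0$, and this cut contains $T_z$.

Now take a maximal chain $U_0\subset U_1\subset\cdots$ of source sides of minimum cuts. By uncrossing, every edge of a minimum cut lies in a cut of the chain, so the chain has at least $M/6$ members. Fix a maximum family of edge-disjoint $A$–$A'$ paths. Each path meets $U_j\setminus U_i$ in a subpath, possibly empty. All edges leaving $U_j\setminus U_i$ lie on these paths.

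Colour the pair $i<j$ by the family of those sets of paths that meet the components of $F[U_j\setminus U_i]$. There are boundedly many colours, so Ramsey's theorem gives $m+1$ indices on which the colour is constant. Choose one set of paths from that colour. The corresponding components between consecutive indices form a strip of width $k\le6$. The cut $\delta(B_1\cup B_2)$ is nontrivial and has $2k$ edges, so $k\ge3$. ∎

Take a strip of length $1000^2$ and group its segments in blocks of $1000$. We obtain a strip of length $1000$ that either has all its segments unbalanced or is balanced as a whole. We treat the two cases in turn.

### 4.1 Tour graphs containing a strip of unbalanced segments

**Lemma 4.3.** *In this case $G=W(C,X)$ or $G=W(C,X)\oplus X$ for some $C$ and $X$.*

*Proof.* Let $R$ be a substrip of eleven segments and let $z\notin R$. One of the three middle segments of $R$ contains neither $f$ nor $g$ of (3). Being unbalanced, it contains an edge between the sides of a separation $(U,U')$ at $z$.

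There are only four such edges. So $R$ has segments $B_l$ before it and $B_r$ after it, each contained in $U$ or in $U'$. If both were in $U'$, the connected set $U$ would lie in $Y(l,r)$, where $z$ has no neighbour. The same holds with the sides exchanged. Thus $B_l$ and $B_r$ lie on opposite sides, and $S(l,r)$ contains at least $k$ of the four edges. In particular $k\le4$.

Suppose that $k=4$. Take $R=B_1\cup\dots\cup B_{11}$ and $z\in B_{20}$. No section is a cut, so some path outside the strip joins its two ends. Also, one of the four trails through the strip avoids $z$. We obtain a path from $B_r$ to $B_l$ that avoids both $z$ and $S(l,r)$. It contains a fifth edge between $U$ and $U'$, a contradiction.

So $k=3$. The complement of $R$ is linked, since otherwise one edge and a middle section of $R$ would form a nontrivial 4-cut. Each $z\notin R$ is essential for it. Otherwise, after splitting off $z$, six edge-disjoint trails would join $B_l$ to $B_r$ across a cut of four edges.

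By Lemma 3.7, $F$ is a closed braid of width three. All overlaps equal one because $F$ is simple. Lemma 3.5(3) and (I4) finish the proof. ∎

### 4.2 Tour graphs containing a balanced strip

We first change the representation so that the signature is a section. This may require one auxiliary vertex. Put $B=B_8\cup\dots\cup B_{993}$.

**Lemma 4.4.** *In this case $k=4$. Moreover, there is a system $L^+$ represented at some $(y,x)$ by $(F^\circ,E_{500})$, where the tour graph $F^\circ$ contains the strip $B$, such that one of the following holds:*

*(a) $L^+=L$;*

*(b) $y\notin V(G)$ and $L=L^+|^y_\omega$ for some $\omega\ne x$, and no vector of $L^+$ supported on $B+y$ has entry $\omega$ at $y$.*

*Proof.* Let $z\in B_j$, where $499\le j\le501$.

Suppose first that $z$ has a separation $(U,U')$. Within five steps of $B_j$ in each direction there are segments $B_l,B_r$, each contained in one side. If both were in $U'$, then $U+z$ would lie in the balanced strip. So we may assume $B_l\subseteq U$ and $B_r\subseteq U'$. Put
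$$D=\delta(U)\cap S(l,r),\qquad D'=\delta(U)\setminus D,\qquad \Lambda=\big(U\setminus Y(l,r)\big)\cup B_{l+1}\cup\dots\cup B_j .$$
Then $\delta(\Lambda)=E_j\cup D'$.

Suppose next that $z$ has no separation. Then (3) is a signature $\Sigma_z$ of size four containing $T_z$. On the strip it agrees with a cut. Choose segments $B_l,B_r$ with $l<j<r$ that contain none of its edges, and put $D=\Sigma_z\cap S(l,r)$. This set is not a cut, since $\Sigma_z+D$ would be too small. By Remark 3.6 we have $k\le4$, and if $k=4$ then $\Sigma\sim E_j$.

**Claim 1.** *$k\ne3$.*

Suppose that $k=3$. In both situations $|D|$ is odd. The value five would make $\delta(\Lambda)$ a nontrivial 4-cut, so $|D|=3$. Since $D$ contains a pair of $\alpha$ at $z$, the vertex $z$ is essential for the strip. Hence it is essential for $B_{499}\cup B_{500}\cup B_{501}$. By Lemma 3.4 this set is a balanced braid, and it has at least six vertices. Lemma 3.5(1) and (I2) give a path on three vertices of degree two in $G$, a contradiction. □

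If $k=4$ and $\Sigma\sim E_{500}$, then (a) holds with $F^\circ=F$ and $y=h$. So assume otherwise, and fix $z\in B_{500}$. This vertex has a separation, and $|D'|\le2$ for each of its separations.

Each $D'$ avoids $S(3,998)$. Indeed, among the first three segments, and among the last three, there is one on a single side of $\delta(U)$. Remark 3.6 now applies on both sides of $S(l,r)$, and $F$ has no nonempty cut with at most two edges.

Suppose that two separations at $z$ have different sets $D'$. The symmetric difference of their sets $\Lambda$ avoids $B_{500}$ and has at most four boundary edges. It is therefore a single vertex $y$, and the two sets $D'$ partition $\delta(y)$. Three sets cannot differ pairwise in exactly one vertex. So the union $\Delta$ of all the sets $D'$ is either a single $D'$ or such a set $\delta(y)$.

**Claim 2.** *We have $k=4$ and $\Sigma\sim\{f,g\}\cup Q$, where $Q\subseteq\Delta$ has two edges and $f,g$ are distinct edges outside $\Delta\cup S(6,995)$.*

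Let $\Sigma'$ be the right side of (3). Choose $l\in\{4,5,6\}$ and $r\in\{995,996,997\}$ such that $B_l$ and $B_r$ contain neither $f$ nor $g$. They then contain no edge of $\Sigma'$. Since the strip is balanced, Remark 3.6 shows that $\Sigma'\cap S(l,r)$ is equivalent to $\emptyset$ or to $E_{500}\sim D'$.

The other edges of $\Sigma'$ lie in $\Delta\cup\{f,g\}$. So $\Sigma$ is equivalent to the union of a set $Q\subseteq\Delta$ and a subset of $\{f,g\}\setminus(\Delta\cup S(l,r))$. Adding $\delta(y)$ if necessary, we have $|Q|\le2$. The union has at least four edges, so both parts have exactly two. Hence some $D'$ has two edges, and $k=4$. □

We now have two cases.

***Case (1)*** *$Q$ is not one of the sets $D'$.* There are separations $(U_1,U_1')$ and $(U_2,U_2')$ with $\Lambda_2=\Lambda_1\cup\{y\}$, and $Q$ has one edge from each of their sets $D'$. The unbalanced graphs $F[U_1+z]$ and $F[U_2'+z]$ avoid $y$, so each contains $f$ or $g$. Thus, say, $f$ lies inside $\Lambda_1$ and $g$ has both ends outside $\Lambda_2$. Put $F_1=F$, $\Lambda=\Lambda_1$ and $\Pi=Q$.

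***Case (2)*** *$Q=D'$ for some separation.* The unbalanced graphs $F[U+z]$ and $F[U'+z]$ avoid $Q$. So, say, $f$ lies inside $\Lambda$ and $g$ has both ends outside $\Lambda$. Obtain $F_1$ by inserting a new vertex $y$ on the two edges of $Q$, and let $\omega$ be the transition that restores them. Let $\Pi$ consist of the half of one edge that meets $\Lambda$ and the half of the other edge that does not.

Let $L^+$ be the system represented by $(F_1,\{f,g\}\cup\Pi)$ at $(h,a)$. In Case (1) it is $L$. In Case (2) we have $L^+|^y_\omega=L$, by (S3).

We now exchange the roles of $h$ and $y$. Let $x$ be the transition at $y$ that has $\Pi$ as a pair. Insert $h$ on $f,g$ in $F_1$ to obtain $F_2$, and let $T$ consist of the two halves of $f$. Then split off $y$ along $x$ to obtain $F^\circ$, with new edges $q,q'$. The graph $F^\circ$ is connected because $F_2$ is 4-edge-connected.

By (S2), $L(F_2)$ is represented at $(h,a)$ by $(F_1,\{f,g\})$, and at $(y,x)$ by $(F^\circ,\{q,q'\})$. Apply to it the isometry
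$$\ell\longmapsto\ell+\langle\ell,x_y\rangle\,a_h+\langle\ell,a_h\rangle\,x_y .$$
By (2), this adds $\Pi$ to the first signature and $T$ to the second. So $L^+$ is represented at $(y,x)$ by $(F^\circ,\{q,q'\}\cup T)$. In $F^\circ$ we have $\delta(\Lambda)=E_{500}\cup\{q,q'\}\cup T$, so this signature is equivalent to $E_{500}$. The strip $B$ has not been altered.

It remains to verify (b) in Case (2). Suppose that $\ell+\omega_y\in L^+$ with $\ell$ supported on $B$. Then $\ell\in L$, and so $\ell=\varphi(Z)$ in $F$. The graph $F-B$ is connected, because it has more than two vertices and only eight boundary edges. Hence we can choose $Z$ inside $B$. It then meets $E_{500}$ evenly, so $\ell\in L^+$ and $\omega_y\in L^+$. All three minors of $L^+$ at $y$ now coincide. This gives $L=L(F^\circ)$, a contradiction. ∎

**Lemma 4.5.** *The graph $F^\circ$ is a closed braid of width four with respect to the transitions $\alpha$.*

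*Proof.* Let $R$ be a substrip of $B$ with $400$ segments, and take an inner section of $R$ as the signature. The complement of $R$ is linked. Otherwise the signature would be equivalent to one with at most two edges, and $L^+$ and $L$ would be graphic. By Lemma 3.7, it suffices to show that each vertex $z$ of the complement is essential.

Suppose that $z$ is not essential. Split off $z$ along $\alpha$, and then split off all other vertices outside $R$ so as to keep four trails. This closes $R$ with four edges. We show that the inside of $R$ can be reduced so that a wheel results.

Number the four trails through $R$ by $1,\dots,4$. In each segment, the unused edges form an Eulerian set. Since the segment is connected, they can be spliced into the trails. Join two numbers if their trails then share a vertex of the segment. This defines a connected graph on $\{1,2,3,4\}$. By splitting off along the trails, we can remove the segment entirely, or leave just one vertex on any prescribed pair of joined trails.

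There are $16$ trees on four labelled points, so $25$ of these graphs contain a common spanning tree. Name its edges $e_1,e_2,e_3$ so that $e_2$ meets both of the others. Keep single vertices in the pattern
$$e_1,e_2,e_3,e_2,e_1,e_2,e_3,\dots$$
Stop after at least $19$ terms, at an edge of which exactly one trail is continued by the closing edges into a trail of $e_1$. Such an edge exists because the tree is connected.

At each remaining vertex, pair the two incoming edges and the two outgoing edges. We obtain a closed braid in which all overlaps equal one. The vertices in positions $2,4,\dots,18$ are not triangular. The closing edges do not form a cut, so there is an odd cycle. Its vector has entry $x$ at $y$, and therefore $s_y$ does not lie in the represented system. By Lemma 3.5(3), this minor of $L^+|^z_\alpha$ is the system of a wheel $W$ with hub $y$ and at least nine spokes.

In case (a), this contradicts the fact that $G-z$ is circle (see the Appendix).

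In case (b), perform only the splittings inside $R$. A vector $u_i$ with $\varepsilon_i=1$ then comes from a vector of $L^+$ supported on $R+y$. Hence $s\ne\omega$, and $s,x,\omega$ are the three nonzero elements of $K$.

If $W$ has an odd number of spokes, replace it by $W/v$ for a spoke $v$. This is again a wheel, and the number of spokes changes by $-3$, $-1$ or $1$. So we may assume $W=W(C,X)$ with $|X|\ge6$ even. By the Appendix, $W/y=C\oplus X$ is non-circle. Its system is the minor at $y$ by $x$ or by $\omega$. The minor by $x$ is graphic, being a minor of $L(F^\circ)$. So the minor by $\omega$ is not graphic. But it is a minor of $L(G-z)$, a contradiction. ∎

**Lemma 4.6.** *In this case $G$ is a double fan or one of the graphs $W(C,X)$, $W(C,X)\oplus X$, $C\oplus X$.*

*Proof.* In case (b), relabel $\omega$ as $\alpha$. Since $\omega_y\notin L^+$, no nonzero vector of $L^+$ has all its entries in $\{0,\alpha\}$. Thus in both cases $L^+=L(G^+)$ for a graph $G^+$, and $G$ is $G^+$ or $G^+-y$.

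By Lemma 3.5(2) and (I2), no overlap equals two and at most one equals zero. If all overlaps equal one, then Lemma 3.5(3) and (I4) show that $G^+$ is $W(C,X)$ or $W(C,X)\oplus X$. Here $s_y\notin L^+$, since otherwise $L^+$ would be graphic. As $G$ is not a cycle, the statement follows.

Otherwise let $z_n,z_1$ have overlap zero. Then $\alpha_{z_1}+\alpha_{z_n}+s_y\in L^+$. By (I2) we have $s\ne\alpha$, and this vector is $g_y$. For $2\le i\le n-1$, it follows that $g_{z_i}=u_i+\varepsilon_ig_y$. Hence
$$N(y)=\{z_1,z_n\},\qquad N(z_i)=\{z_{i-1},z_{i+1}\}+\varepsilon_i\{z_1,z_n\}.$$
So $G^+$ is a double fan with $P=z_2\cdots z_{n-1}$, $c=z_1$, $c'=z_n$ and $d=y$. ∎

### 4.3 Proof of Theorem 2.2

Let $G$ be reduced and sufficiently large. It has one of the forms in Lemma 4.6. It has at least five spokes, because it has no path on three vertices of degree two. The parity conditions of Definition 2.1 follow from Lemma A.1, since $G$ is non-circle and becomes circle when its hub or its vertex $d$ is deleted. So there is a constant $N$ such that every reduced graph with more than $N$ vertices belongs to $\mathcal W$.

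Every minimally non-circle graph arises from a reduced one by repeatedly subdividing an edge at a vertex of degree two, with all intermediate graphs minimally non-circle. We claim that such a step cannot leave $\mathcal W$.

In a member of $\mathcal W$, the vertices of degree two are $d$ and the vertices of $C$ or $P$ that are not spokes. Subdividing at one of the latter gives a member of $\mathcal W$.

Suppose that we subdivide at $d$. Delete the vertices of $P$ strictly between its first and last spokes. Undo subdivisions until each end of $P$ is adjacent to a spoke, and then complement locally at both ends of $P$. We are left with three paths of length three from $c$ to $c'$, and possibly the edge $cc'$.

- If the edge is absent, applying $/c$ and $/c'$ gives the twisted cycle $\overline{C_6}$.
- If the edge is present, complementing at $c,c',c$ and deleting $c$ gives $BW_3$.

So the subdivided graph is not minimally non-circle. This proves the claim.

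It follows that every minimally non-circle graph outside $\mathcal W$ is a subdivision of a graph with at most $N$ vertices. Let $\mathcal F$ consist of the minimally non-circle graphs outside $\mathcal W$ that have no path on three vertices of degree two. This family is finite. By Lemma 2.3, its stretchings are minimally non-circle and include all minimally non-circle graphs outside $\mathcal W$. The members of $\mathcal W$ are minimally non-circle by Lemma A.2. ∎

**Corollary 4.7.** *Up to isomorphism, there are $(3/32+o(1))2^n$ minimally non-circle graphs on $n$ vertices.*

*Proof.* The stretchings contribute polynomially many graphs, and the first three families of $\mathcal W$ contribute $O(2^n/n)$.

In a double fan with at least five spokes, only $c$ and $c'$ have degree greater than four. So, up to reversing $P$, an odd double fan is determined by the presence of $d$, its set of spokes, and whether the ends of $P$ have the same neighbour in $\{c,c'\}$. Parity decides whether $cc'$ is an edge. This gives $(1+o(1))2^{n-4}$ graphs without $d$ and $(1+o(1))2^{n-5}$ with $d$. ∎

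Helly circle graphs are the diamond-free circle graphs [12]. We therefore obtain the following result on another problem listed in [24].

**Corollary 4.8.** *The minimal forbidden induced subgraphs for Helly circle graphs are the diamond, the diamond-free members of $\mathcal W$, and the stretchings of the diamond-free members of $\mathcal F$.*

## Final remarks and future work

Theorem 2.2 reduces the characterization of circle graphs by forbidden induced subgraphs to a finite problem. We have not solved that finite problem. The constant $N$ can be computed from Lemma 4.2, but it is far too large for an exhaustive search. Two questions remain.

- What are the members of $\mathcal F$? Among them are $BW_3$ and the graph formed by three paths of length three with common ends. We expect all of them to be small.
- Can one find in linear time a minimally non-circle induced subgraph of a given non-circle graph?

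## Appendix

**Lemma A.1.** *Assume that there are at least five spokes.*

1. *No wheel is a circle graph.*
2. *The graph $C\oplus X$ is circle if and only if $|X|$ is odd.*
3. *A double fan without $d$ is circle if and only if it is even.*

*Proof.* (1) Undoing subdivisions, we may assume $X=V(C)$. The chord of the hub would then cross all the others, so $C$ would be a permutation graph. No chordless cycle of length at least five is one [16].

(2) Put $k=|X|$, and suppose that $C\oplus X$ is circle. For $v\notin X$ we have $(C\oplus X)/v=(C/v)\oplus X$. So $\overline{C_k}$ has a chord model, with chords indexed by $\mathbb Z_k$.

We use an orientation argument as in [23]. The chords $i-1$ and $i+1$ cross each other, so they lie on the same side of $i$. Orient $i$ so that they lie on its left. For crossing chords, let $b(i,j)=1$ if $j$ crosses $i$ from right to left, and $b(i,j)=0$ otherwise. Then $b(j,i)\ne b(i,j)$.

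The chords $i$ and $i+1$ lie on each other's left. So increasing either argument of $b$ by one changes its value, whenever both values are defined. The sequence
$$(0,2),(0,3),(1,3),(1,4),(2,4),(2,5),\dots,(2,k)$$
leads from $(0,2)$ to $(2,0)$ in $k$ steps. Hence $k$ is odd.

Conversely, let $k$ be odd, and let $x_1,\dots,x_k$ be the spokes in cyclic order. Divide the word $x_1\cdots x_kx_1\cdots x_k$, which represents a clique, into $k$ blocks of two letters. Each $x_ix_{i+1}$ occurs as exactly one block. If $x_ix_{i+1}$ is an edge of $C$, reverse this block. Otherwise insert the path of $C$ between them, by (1). The resulting word represents $C\oplus X$.

(3) Let $G$ be the double fan, and let $C$ be the cycle obtained by joining $c'$ to the two ends of $P$. Put $X=N(c)+\{c'\}$. A direct check shows that $G*c$ is $C\oplus X$ together with the vertex $c$, whose neighbourhood is $X+\{c'\}$. If $G$ is odd, then $|X|$ is even, and $G$ is non-circle by (2).

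If $G$ is even, we add a chord for $c$ to the model built in (2).

- Suppose that $c'\in X$. Some arc made of $(k-1)/2$ consecutive blocks contains each spoke other than $c'$ exactly once, and misses $c'$. Join the ends of this arc.
- Suppose that $c'\notin X$. In the block containing $c'$, formula (1) has a point between the two spokes that lies under $c'$ and under no other chord of the ear. Join it to the opposite boundary between blocks. ∎

**Lemma A.2.** *Every member of $\mathcal W$ is minimally non-circle.*

*Proof.* A twisted wheel is locally equivalent to a wheel. If $G$ is an odd double fan with $d$, then $G/d$ is an odd double fan and $G-d$ is an even one. So all members of $\mathcal W$ are non-circle, by Lemma A.1.

A path together with one arbitrary vertex is an induced subgraph of an even double fan without $d$, and so it is circle. Using local complementation and pendant vertices, this deals with deleting a vertex of $C$ in the first three families, and with deleting $c$ or $c'$ in a double fan. Deleting a hub leaves a cycle, or $C\oplus X$ with $|X|$ odd. Deleting $d$ leaves an even double fan.

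Finally, delete a vertex $p$ of $P$ from a double fan. Replace $p$ by a longer path of new vertices, keeping the rules for a double fan. If $d$ is present, place it in this path as a spoke between two new vertices. Choose the other new spokes so that the result is even. This is a circle graph that contains $G-p$ as an induced subgraph. ∎

## References

1. L. Allys, Minimally 3-connected isotropic systems, *Combinatorica* 14 (1994).
2. H.-J. Bandelt and H. M. Mulder, Distance-hereditary graphs, *J. Combin. Theory Ser. B* 41 (1986).
3. F. Bonomo, G. Durán, L. N. Grippo and M. D. Safe, Partial characterizations of circle graphs, *Discrete Appl. Math.* 159 (2011).
4. F. Bonomo-Braberman, G. Durán, N. Pardal and M. D. Safe, Forbidden induced subgraph characterization of circle graphs within split graphs, *Discrete Appl. Math.* 323 (2022).
5. A. Bouchet, Isotropic systems, *European J. Combin.* 8 (1987).
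6. A. Bouchet, Reducing prime graphs and recognizing circle graphs, *Combinatorica* 7 (1987).
7. A. Bouchet, Graphic presentations of isotropic systems, *J. Combin. Theory Ser. B* 45 (1988).
8. A. Bouchet, Connectivity of isotropic systems, *Ann. New York Acad. Sci.* 555 (1989).
9. A. Bouchet, Circle graph obstructions, *J. Combin. Theory Ser. B* 60 (1994).
10. S. Chmutov and S. Lando, Mutant knots and intersection graphs, *Algebr. Geom. Topol.* 7 (2007).
11. W. H. Cunningham, Decomposition of directed graphs, *SIAM J. Algebraic Discrete Methods* 3 (1982).
12. J. Daligault, D. Gonçalves and M. Rao, Diamond-free circle graphs are Helly circle, *Discrete Math.* 310 (2010).
13. G. Durán, L. N. Grippo and M. D. Safe, Structural results on circular-arc graphs and circle graphs: a survey and the main open problems, *Discrete Appl. Math.* 164 (2014).
14. S. Even and A. Itai, Queues, stacks and graphs, in *Theory of Machines and Computations*, Academic Press, 1971.
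15. C. P. Gabor, K. J. Supowit and W.-L. Hsu, Recognizing circle graphs in polynomial time, *J. ACM* 36 (1989).
16. T. Gallai, Transitiv orientierbare Graphen, *Acta Math. Acad. Sci. Hungar.* 18 (1967).
17. J. Geelen and S. Oum, Circle graph obstructions under pivoting, *J. Graph Theory* 61 (2009).
18. B. S. Gubser, A characterization of almost-planar graphs, *Combin. Probab. Comput.* 5 (1996).
19. D. Kim and S. Oum, Prime vertex-minors of a prime graph, arXiv:2202.07877.
20. S. R. Kingan and M. Lemos, Almost-graphic matroids, *Adv. in Appl. Math.* 28 (2002).
21. E. Lee, *Circle Graph Obstructions*, Master's thesis, University of Waterloo, 2017.
22. R. McCarty, *Local Structure for Vertex-Minors*, PhD thesis, University of Waterloo, 2021.
23. W. Naji, Reconnaissance des graphes de cordes, *Discrete Math.* 54 (1985).
24. N. Pardal, *Structural characterization of some problems on circle and interval graphs*, PhD thesis, 2020, arXiv:2006.00099.
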